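\documentclass[conference]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{tikz}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newcommand{\cross}{\mathrm{cr}}

\begin{document}

\title{No limit law for graphs with one forbidden subgraph: Interpreting arithmetic in almost all graphs without a squared path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
It has been known since the 1980s that the finite graphs without a clique of a given size obey a first-order zero-one law. The law extends to the $H$-free graphs whenever $H$ has a colour-critical edge. For certain other graphs $H$ it fails, but Koponen proved that in those cases the proportion of $H$-free graphs satisfying a given sentence still converges. Whether such a convergence law holds for every forbidden subgraph $H$ has remained open.

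We show that the answer is no. Let $H$ be the square of the path on six vertices. We construct a first-order sentence that holds in almost all $H$-free graphs along one sequence of sizes and in almost none along another. Powers of paths give such a counterexample of every chromatic number at least three. For the proof we determine the structure of almost all these graphs: they are multipartite, except that one part carries small stars and triangles. The extension axioms of this structure make second-order logic available on sets of size about $\ln\ln n$. As a consequence, the sentences true in almost all these graphs have no recursive axiomatization.
\end{abstract}

\section{Introduction}

The study of logical limit laws took off in 1969, when Glebskii, Kogan, Liogon'kii and Talanov showed that a relational first-order sentence cannot split the large finite structures into two substantial groups~\cite{glebskii}. Fagin found the theorem independently and gave the proof by extension axioms that is now standard~\cite{fagin76}. The same question can be put for any class $\mathcal K$ of graphs. Let $\mathcal K_n$ consist of the members of $\mathcal K$ with vertex set $[n]=\{1,\ldots,n\}$. For a first-order sentence $\varphi$ about adjacency and equality, put
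\[\mu_n(\varphi)=\frac{|\{G\in\mathcal K_n : G\models\varphi\}|}{|\mathcal K_n|}.\]
The class obeys the \emph{convergence law}, or \emph{limit law}, if $\lim_{n\to\infty}\mu_n(\varphi)$ exists for every $\varphi$. It obeys the \emph{zero-one law} if moreover the limit is always $0$ or $1$.\footnote{We count labelled graphs throughout. ``Almost all'' and ``almost surely'' refer to a proportion that tends to $1$ as $n\to\infty$.}

For monadic second-order logic, convergence fails already on the class of all graphs~\cite{kaufmann}, even for existential sentences with two first-order variables~\cite{akhmejanova}. This article is about first-order logic itself, and about the basic classes of extremal graph theory. A graph is \emph{$H$-free} if it has no subgraph, induced or not, isomorphic to $H$.

\subsection{From Kleitman and Rothschild's theorem to zero-one laws}

Kleitman and Rothschild proved that almost all finite partial orders consist of three layers, with essentially random relations between adjacent layers~\cite{kleitman}. Compton derived extension axioms for this shape, and from them a first-order zero-one law~\cite{compton}. Verbrugge carried the method over to provability logic, where she axiomatized the formulas valid in almost all finite frames~\cite{verbrugge}. Her argument has two steps:
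\begin{itemize}
\item a counting theorem replaces the given class by a much simpler random model;
\item the extension axioms of that model show which finite configurations can be realized in almost all structures, and this determines the almost sure validities.
\end{itemize}
Her work also shows that the second step may yield more than the definition of the class suggests. Her umbrella and diamond axioms reflect the fact that several points of one layer have a common neighbour in the next, a consequence of the extension axioms that an earlier axiomatization for {\bf S4} had missed.

We apply the same two steps to $H$-free graphs. Here the counting theorem has to be proved first. The resulting extension axioms, again about common neighbours, are so strong that they destroy the limit law.

\subsection{The quest for a limit law for $H$-free graphs}

Kolaitis, Pr\"omel and Rothschild proved that almost all $K_{l+1}$-free graphs are $l$-colourable, and deduced a zero-one law~\cite{kpr}. Pr\"omel and Steger obtained the same structure for every $H$ of chromatic number $l+1\geq 3$ that becomes $l$-colourable when a suitable edge is deleted~\cite{promel}. So the zero-one law holds for those $H$ too.

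Koponen treated the complete multipartite graphs $H=K_{1,s_1,\ldots,s_l}$, using a structure theorem of Hundack, Pr\"omel and Steger~\cite{hundack}. For these graphs, limits strictly between $0$ and $1$ can occur, but the convergence law holds~\cite{koponen}. This line of work leaves the following general question.
\begin{quote}
Do the $H$-free graphs obey the first-order convergence law for every graph $H$?
\end{quote}
To the best of our knowledge, no counterexample was known.

The closest negative result is due to M\"uller and Noy, who showed that the convergence law fails for perfect graphs~\cite{muller}. That class is defined by forbidding \emph{induced} subgraphs, and it is not closed under deleting edges. Their proof uses the disjoint cliques of logarithmic size that occur in a typical perfect graph, whereas the cliques of an $H$-free graph have bounded size.

\subsection{The convergence law fails for powers of paths}

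Write $P_m^l$ for the graph on $\{1,\ldots,m\}$ in which $i$ and $j$ are adjacent iff $0<|i-j|\leq l$. Let $l\geq2$. If $l+1\leq m\leq 2l$, then deleting the edge $\{l,l+1\}$ makes $P_m^l$ an $l$-colourable graph, so the $P_m^l$-free graphs obey the zero-one law. For $H=P^l_{2l+2}$ we prove the following.
\begin{itemize}
\item Almost every $H$-free graph splits into $l-1$ independent sets and one part whose components are stars and triangles (Theorem~\ref{thm:structure}).
\item Some first-order sentence $\psi$ has $\liminf\mu_n(\psi)=0$ and $\limsup\mu_n(\psi)=1$ (Theorem~\ref{thm:main}).
\item The set of almost surely true sentences is not recursively enumerable (Theorem~\ref{thm:complexity}).
\end{itemize}
The smallest case is $P_6^2$, with six vertices and nine edges.

\subsection{Earlier work used in the proofs}

The counting starts from a theorem of Balogh, Bollob\'as and Simonovits~\cite{bbs}, stated in Section~\ref{sec:structure}. We also use the argument of~\cite{kleitman,kpr} that small sets with few common neighbours are too costly to occur. Multipartite graphs with stars and triangles in one part already appear in work on the Tur\'an numbers of powers of paths~\cite{xiao,yuan}. The idea of refuting convergence by interpreting arithmetic on small definable sets comes from~\cite{kaufmann,chs,shelah}. It is also the idea behind~\cite{muller}, and our stars play the role of the cliques there.\\

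\noindent
Section~\ref{sec:prelim} collects facts about powers of paths and about graphs without a path on four vertices. Section~\ref{sec:extension} introduces the random model and its extension axioms, and Section~\ref{sec:structure} shows that the model describes almost all $H$-free graphs. Section~\ref{sec:truth} constructs the sentence without a limit. Section~\ref{sec:complexity} treats the decision problem, and Section~\ref{sec:conclusion} concludes with some questions.

\section{Powers of paths and $P_4$-free graphs}
\label{sec:prelim}

From now on we fix $l\geq2$ and $H=P^l_{2l+2}$, and $\mu_n$ refers to the $H$-free graphs. Implicit constants depend only on $l$, and $n$ is assumed to be large. We write $N(v)$ for the neighbourhood of $v$, and $P_4$ for the path on four vertices. The \emph{join} of several graphs is their disjoint union together with all edges between different ones. We use Chernoff's bounds for a binomial variable $\xi$ with mean $E$: the probability of $\xi\leq E/2$ is at most $e^{-E/8}$, and that of $|\xi-E|\geq aE$ is at most $2e^{-a^2E/3}$ for $0<a\leq1$.

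\begin{definition}[Good partitions]
An ordered partition $U=(U_1,\ldots,U_l)$ of the vertices of a graph $G$ is \emph{good} if $G[U_1]$ is $P_4$-free and $U_2,\ldots,U_l$ are independent sets.
\end{definition}

\begin{proposition}
\label{prop:H}
The graph $H$ has chromatic number $l+1$, and:
\begin{enumerate}
\item $H$ is a subgraph of the join of $P_4$ with $l-1$ independent pairs;
\item $H$ is a subgraph of the join of $P_6^2$ with $l-2$ independent pairs;
\item every graph with a good partition is $H$-free.
\end{enumerate}
\end{proposition}

\begin{proof}
For $1\leq i\leq l+1$, write $a_i=i$ and $b_i=i+l+1$. The $a_i$ form a clique, the $b_i$ form a clique, and $a_i$ is adjacent to $b_j$ iff $j<i$. So the $l+1$ pairs $\{a_i,b_i\}$ are independent. Any two of them induce $P_4$, and any three induce $P_6^2$. This gives the chromatic number, 1) and 2).

For 3), it suffices to show that $H$ has no good partition. Suppose that $U$ is one. Each of $U_2,\ldots,U_l$ contains at most one $a_i$ and at most one $b_j$, so $U_1$ contains at least two vertices of each kind. Hence $U_1$ contains no edge $a_ib_j$, since it would extend to a $P_4$. Let $p$ be maximal with $a_p\in U_1$. The $a_i$ with $i>p$ and the $b_j$ with $j<p$ all lie outside $U_1$. They form a clique of size $l$, which $l-1$ independent sets cannot cover.
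\end{proof}

\begin{example}
\label{ex:conflict}
Let $uv$ and $ab$ be disjoint edges, and suppose that $ua$, $va$ and $vb$ are edges too. If two further vertices $x$ and $y$ are common neighbours of $u,v$ and of $a,b$ respectively, then $x,u,v,a,b,y$, in this order, span a copy of $P_6^2$; see Figure~\ref{fig:conflict}. This configuration is the reason why only one part of a typical $H$-free graph contains edges.
\end{example}

\begin{figure}
\begin{center}
\begin{tikzpicture}[x=1.5cm,y=1.4cm]
\node (x) at (0,1) {$x$};
\node (a) at (2,1) {$a$};
\node (b) at (3,1) {$b$};
\node (u) at (0,0) {$u$};
\node (v) at (1,0) {$v$};
\node (y) at (3,0) {$y$};
\draw[very thick] (u)--(v);
\draw[very thick] (a)--(b);
\draw (x)--(u);
\draw (x)--(v);
\draw (u)--(a);
\draw (v)--(a);
\draw (v)--(b);
\draw (a)--(y);
\draw (b)--(y);
\end{tikzpicture}
\end{center}
\caption{The graph $P_6^2$, drawn with a single edge inside each of two parts.}
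\label{fig:conflict}
\end{figure}

Every component of a $P_4$-free graph is a triangle or a star, where single vertices and single edges count as stars. In each component, we call the least vertex adjacent to all the others the \emph{root}, and the remaining vertices \emph{leaves}. The graph is determined by the set of roots, the map sending leaves to their roots, and the set of roots of triangles. Let $f(k)$ be the number of $P_4$-free graphs on $k$ given vertices; it is nondecreasing in $k$.

Put $\delta=1/(8l)$. In a $P_4$-free graph on a subset of $[n]$, a vertex is \emph{light} if it is a leaf of a component with at most $n^{1-\delta}$ vertices.

\begin{proposition}
\label{prop:stars}
\mbox{}
\begin{enumerate}
\item $(k/\ln k)^k e^{-k-o(k)}\leq f(k)\leq(2k)^k$.
\item Almost all $P_4$-free graphs on $k$ vertices have at least $k/(2\ln k)$ components with between $0.9\ln k$ and $1.1\ln k$ leaves.
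\item For $k\leq n$, at most $16^kn^{s+\delta(k-s)}$ of the $P_4$-free graphs on $k$ given vertices have exactly $s$ light vertices.
\end{enumerate}
\end{proposition}

\begin{proof}
1) For the upper bound, let each vertex name its root and say whether it lies in a triangle. For the lower bound, fix $s_0=\lfloor k/\ln k\rfloor$ vertices and join every other vertex to one of them. This gives $s_0^{k-s_0}$ different graphs.

2) The number of descriptions with $s$ roots is at most $g(s)=\binom ks2^ss^{k-s}$. Write $s=\alpha k/\ln k$. If $\alpha\leq1/10$, then $g(s)\leq e^{o(k)}(k/(10\ln k))^k\leq e^{-k}f(k)$. If $\alpha>1/10$, we use $\binom ks\leq(ek/s)^s$ to get
\[\ln g(s)\leq k\ln s-s\ln\frac{s^2}{2ek}.\]
The last logarithm is $(1-o(1))\ln k$, uniformly in $s$. So by 1),
\[g(s)\leq f(k)\exp\bigl(k(1+\ln\alpha-(1-o(1))\alpha+o(1))\bigr).\]
Now $1+\ln\alpha-\alpha\leq0$, with equality only at $\alpha=1$. Hence the values with $|\alpha-1|>0.01$ contribute $o(f(k))$ graphs, and $g(s)\leq e^{o(k)}f(k)$ for the remaining values.

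For such a remaining $s$, fix the roots and choose the map from leaves to roots uniformly at random. A given set of $\lceil s/5\rceil$ roots receives a binomial number of leaves, with mean $(1+o(1))k/5$. If each of these roots had fewer than $0.9\ln k$ leaves, this number would be at most $0.91k/5$. If each had more than $1.1\ln k$, it would be at least $1.08k/5$. Both events have probability $e^{-\Omega(k)}$, and there are only $e^{o(k)}$ sets of roots. So, apart from $o(f(k))$ graphs, at least $s-2\lceil s/5\rceil\geq k/(2\ln k)$ components are in the required range.

3) Choose the light vertices ($2^k$ ways) and their roots ($n^s$ ways). Choose the roots of the components with more than $n^{1-\delta}$ vertices ($2^k$ ways); there are at most $n^\delta$ of these. Each vertex that is not light is attached to one of them or to none, which gives at most $2^kn^{\delta(k-s)}$ choices. Finally, choose the roots of triangles ($2^k$ ways).
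\end{proof}

\section{The random good pair and its extension axioms}
\label{sec:extension}

Let $U=(U_1,\ldots,U_l)$ be a tuple of disjoint subsets of $[n]$. A pair of vertices is a \emph{cross} pair if they lie in different parts, and an \emph{inside} pair if they lie in the same part. Let $\cross(U)$ be the number of cross pairs. If $U$ is a partition of $[n]$, then
\begin{equation}
\label{eq:cross}
\cross(U)=\Bigl(1-\frac1l\Bigr)\frac{n^2}2-\frac12\sum_{i}\Bigl(|U_i|-\frac nl\Bigr)^2.
\end{equation}

A \emph{good pair} $(G,U)$ is a graph on $[n]$ together with a good partition. The number of good pairs is
\[Z_n=\sum_Uf(|U_1|)\,2^{\cross(U)}.\]
By (\ref{eq:cross}), every partition of $[n]$ with a part smaller than $2n/(3l)$ satisfies
\begin{equation}
\label{eq:unbalanced}
2^{\cross(U)}\leq e^{-\Omega(n^2)}Z_n.
\end{equation}

Our random model is a uniformly chosen good pair. Given $U$, the graph $G[U_1]$ is a uniform $P_4$-free graph, and the cross pairs are edges independently with probability $1/2$.

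We need some terminology for the axioms. Put $W=[n]\setminus U_1$. A \emph{medium star} is a component of $G[U_1]$ with between $0.8\ln n$ and $1.2\ln n$ leaves. For $X,T\subseteq U_1$, let
\[F_X(T)=\{N(z)\cap X : z\in W,\ T\subseteq N(z)\}.\]
This is the family of traces that the common neighbours of $T$ leave on $X$. A \emph{compass} in a graph is a subgraph with disjoint blocks $Y_1,\ldots,Y_l$, in which $Y_1$ consists of two disjoint edges, $Y_2,\ldots,Y_l$ are pairs of vertices, and all edges between different blocks are present. A vertex \emph{points to} $Y_j$ if it is adjacent to every vertex of every block other than $Y_j$.

\begin{definition}[Extension axioms]
\label{def:extension}
A good pair $(G,U)$ is \emph{typical} if it satisfies the following.
\begin{itemize}
\item[(a)] Every part has at least $2n/(3l)$ vertices, and there are at least $n/(3l\ln n)$ medium stars.
\item[(b)] For all $j$ and all $x,y\in U_j$, there is a compass with $Y_i\subseteq U_i$ for all $i$, such that $x$ and $y$ both point to $Y_j$.
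\item[(c)] If $L$ is the set of leaves of a medium star, then every subset of $L$ equals $N(w)\cap L$ for some $w\in W$.
\item[(d)] For every $X\subseteq U_1$ with $|X|\leq\ln\ln n$ and every family $\mathcal R$ of subsets of $X$, there is a set $T$ of leaves of two medium stars such that $F_X(T)=\mathcal R$.
\end{itemize}
A graph is \emph{typical} if it occurs in a typical pair.
\end{definition}

\begin{proposition}
\label{prop:typical}
Almost all good pairs are typical.
\end{proposition}

\begin{proof}
Axiom (a) follows from (\ref{eq:unbalanced}) and parts 1) and 2) of Proposition~\ref{prop:stars}. Fix $U$ and $G[U_1]$ satisfying (a), and choose the cross edges at random.

(b) Given $x$ and $y$, choose $\lfloor\sqrt n\rfloor$ disjoint candidates for the compass that avoid $x$ and $y$, taking the two edges of $Y_1$ from medium stars. Each candidate needs a bounded number of cross edges, and different candidates need different ones. So all of them fail with probability $e^{-\Omega(\sqrt n)}$. There are at most $n^2$ choices of $x,y$.

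(c) A given $w\in W$ has a given trace on $L$ with probability at least $2^{-1.2\ln n}\geq n^{-0.84}$. So that trace is missing with probability $\exp(-\Omega(n^{0.16}))$. There are at most $n^2$ choices of $L$ and the trace.

(d) Fix $X$ and $\mathcal R$. Note that $2^{|X|}\leq(\ln n)^{0.7}$. First expose the edges between $X$ and $W$. For $Y\subseteq X$, let $n_Y$ be the number of $z\in W$ with $N(z)\cap X=Y$. Except with probability $\exp(-n^{1-o(1)})$, every $n_Y$ is within a factor $2$ of $|W|2^{-|X|}$. Assume this, and let $t$ be the integer with $1\leq|W|2^{-|X|-t}<2$. Then $t$ tends to infinity with $n$, $t\leq1.6\ln n$, and $1/2\leq n_Y2^{-t}\leq4$ for all $Y$.

By (a), we can choose at least $n/\ln^2n$ disjoint sets $T$ of size $t$, each disjoint from $X$ and consisting of leaves of two medium stars. For such a $T$, the probability that $Y\notin F_X(T)$ is $(1-2^{-t})^{n_Y}$, which lies between $e^{-5}$ and $e^{-1/2}$. These events are independent for different $Y$, because they concern disjoint sets of vertices $z$. Therefore $F_X(T)=\mathcal R$ has probability at least $\exp(-5\cdot2^{|X|})=n^{-o(1)}$.

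Different sets $T$ are independent, so all of them fail with probability $\exp(-n^{1-o(1)})$. The number of choices of $X$ and $\mathcal R$ is only $\exp(O(\ln^2n))$.
\end{proof}

Let $\pi(x)$ be the first-order formula saying that $x$ points to the block $Y_1$ of some compass.

\begin{proposition}
\label{prop:unique}
If $(G,U)$ is typical, then $\pi$ defines $U_1$ in $G$, and the good partitions of $G$ are exactly those obtained from $U$ by permuting $U_2,\ldots,U_l$.
\end{proposition}

\begin{proof}
Let $U'$ be any good partition of $G$, and consider any compass. An independent subset of the compass lies within one block and has at most two vertices. So $U'_1$ contains at least four of its $2l+2$ vertices.

Any four vertices of the compass that are not all in $Y_1$ contain a $P_4$. Indeed, either they contain a $4$-cycle, or three of them lie in $Y_1$, include an edge, and are adjacent to the fourth. Hence $U'_1$ meets the compass exactly in $Y_1$. It follows that $Y_2,\ldots,Y_l$ lie in the parts $U'_2,\ldots,U'_l$, one block in each.

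Suppose that $x$ points to $Y_j$. Then $x$ is not in the part of $Y_i$ for any $i\geq2$ with $i\neq j$, since that part is independent. If $j\neq1$, then also $x\notin U'_1$, since $x$ would form a $P_4$ with the edges of $Y_1$. So $x$ lies in the part of $U'$ that contains $Y_j$.

Taking $U'=U$, we see from (b) that $\pi$ defines $U_1$. For general $U'$, axiom (b) shows that $U_1\subseteq U'_1$ and that $U_2,\ldots,U_l$ are contained in different parts among $U'_2,\ldots,U'_l$. As both are partitions, the claim follows.
\end{proof}

\section{The structure of almost all $H$-free graphs}
\label{sec:structure}

Our starting point is the following case of the main theorem of Balogh, Bollob\'as and Simonovits~\cite{bbs}.\footnote{In~\cite{bbs}, the parts are shown to contain no member of the decomposition family of $H'$. Any graph $M$ as in our statement contains such a member.}
\begin{quote}
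Let $H'$ have chromatic number $l+1\geq3$, and let $M$ be a graph such that $H'$ is a subgraph of the join of $M$ with $l-1$ independent sets. Then there is a constant $h$ such that, in almost every $H'$-free graph, one can delete at most $h$ vertices and partition the rest into $l$ parts that induce $M$-free graphs.
\end{quote}
By Proposition~\ref{prop:H}, this applies to $H$ with $M=P_4$. It remains to show that no vertices need to be deleted and that only one part contains edges. The next proposition does most of the counting.

For a tuple $U$ of $l$ disjoint subsets of $[n]$, put
\[Z(U)=2^{\cross(U)}\max_if(|U_i|).\]
Then $Z(U)\leq Z_n$, and the sum of $Z(U)$ over all partitions of $[n]$ is at most $lZ_n$. We fix the constants
\[r=2l+2,\quad\eta=\frac{2^{-r}}{8l},\quad\sigma=\frac\eta{2r},\quad\rho=\frac1{8l^2},\]
and choose $\varepsilon>0$ so small that
\[D:=\sum_{d\leq\varepsilon n}\binom nd\leq e^{\eta\sigma n/8}.\]
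A part $U_i$ is \emph{spread} in $G$ if, for every $Q\subseteq U_i$ with $|Q|\geq\varepsilon n/2$, the graph $G[U_i]$ has at least $n^{\delta/2}$ disjoint edges that meet $Q$.

\begin{proposition}
\label{prop:count}
Let $U_1,\ldots,U_l$ be disjoint subsets of $[n]$, each of size at least $n/(2l)$. Let $\mathcal A$ be the set of $H$-free graphs on their union in which every vertex has at most $\varepsilon n$ neighbours in its own part. Then, uniformly in $U$:
\begin{enumerate}
\item for all but $o(Z(U))$ graphs in $\mathcal A$, some reordering of $U$ is good;
\item all but $n^{-\Omega(n)}Z(U)$ graphs in $\mathcal A$ have a spread part.
\end{enumerate}
\end{proposition}

\begin{proof}
We count graphs by first choosing the inside edges, and then bounding the probability that uniformly random cross edges are compatible with them.\\

\noindent
{\bf Step 1: Thin sets}\\
Call a nonempty set $T$ of at most $r$ vertices \emph{thin} if it has fewer than $\eta n$ common neighbours in some part disjoint from $T$. For each $G\in\mathcal A$, fix a maximal family of disjoint thin sets. Let $m$ be its size and $B$ its union.

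Consider $m'\leq\sigma n$ prescribed disjoint sets of at most $r$ vertices, each with a prescribed part that it misses. Their union $B'$ has at most $\eta n/2$ vertices, so every part has at least $n/(4l)$ vertices outside $B'$. For each of the sets, the number of common neighbours outside $B'$ in its prescribed part is binomial with mean at least $2\eta n$. These numbers are independent. So they are all below $\eta n$ with probability at most $e^{-\eta nm'/4}$. This event depends only on the cross pairs that meet $B'$.

There are at most $D^n$ choices of inside edges. Taking $m'=\lfloor\sigma n\rfloor$, the number of graphs with $m>\sigma n$ is therefore at most
\[2^{\cross(U)}D^n(ln^r)^{m'}e^{-\eta nm'/4}\leq e^{-\Omega(n^2)}Z(U).\]
From now on, assume $m\leq\sigma n$.\\

\noindent
{\bf Step 2: The graph outside $B$}\\
By maximality, no set disjoint from $B$ is thin. So any set of at most $r$ vertices outside $B$ has at least $\eta n/2$ common neighbours outside $B$ in each part that it misses. This has two consequences for the graphs $G_i=G[U_i\setminus B]$.

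First, every $G_i$ is $P_4$-free. Otherwise, start from a $P_4$ in $G_i$ and add, from each other part in turn, two common neighbours outside $B$ of the vertices chosen so far. This produces $H$ by Proposition~\ref{prop:H}(1).

Second, there is no \emph{conflict}, by which we mean edges $ab$ of $G_i$ and $uv$ of $G_j$, with $i\neq j$, such that $ua$, $va$ and $vb$ are edges of $G$. Otherwise, we could find $x\in U_i\setminus B$ and $y\in U_j\setminus B$ as in Example~\ref{ex:conflict}. Adding pairs from the other $l-2$ parts would then produce $H$ by Proposition~\ref{prop:H}(2).

Let $p(G_1,\ldots,G_l)$ be the probability that random cross edges create no conflict. This event depends only on cross pairs disjoint from $B$. Each thin set and its part can be chosen in at most $ln^r$ ways, and the inside edges at its vertices in at most $D^r$ ways. Put
\[\lambda=ln^rD^re^{-\eta n/4}\leq e^{-\eta n/8}.\]
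By Step 1, for a given $m$, the number of graphs whose tuple $(G_1,\ldots,G_l)$ is of a specified kind is at most
\begin{equation}
\label{eq:master}
2^{\cross(U)}\lambda^m\max_B\sum p(G_1,\ldots,G_l),
\end{equation}
where the sum is over the tuples of that kind. Only $P_4$-free graphs $G_i$ with degrees at most $\varepsilon n$ need to be included. Call $G_i$ \emph{rich} if it has at least $\rho n$ light vertices.\\

\noindent
{\bf Step 3: No $G_i$ is rich}\\
By Proposition~\ref{prop:stars}(3), the number of such tuples is at most
\[n^l16^nn^{l\rho n+\delta n}=n^{n/(4l)+o(n)}.\]
By Proposition~\ref{prop:stars}(1),
\begin{equation}
\label{eq:f}
f(|U_i|)\geq n^{|U_i|-o(n)}\geq n^{n/(2l)-o(n)}.
\end{equation}
Summing (\ref{eq:master}) over $m$, this case contributes $n^{-\Omega(n)}Z(U)$ graphs.\\

\noindent
{\bf Step 4: Some $G_i$ is rich}\\
At the cost of a factor $l$, assume that $G_1$ is rich, and fix it. Consider a component of some $G_j$, $j\geq2$, with root $u$ and $d\geq1$ leaves. Except with probability $e^{-\rho n/16}$, the root $u$ is adjacent to at least $\rho n/4$ light vertices of $G_1$. These lie in at least $\rho n^\delta/4$ components of $G_1$. In each of those components, pick one light neighbour $a$ of $u$, and let $b$ be its root.

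A leaf $v$ of $u$ that is adjacent to both $a$ and $b$ creates a conflict. This has probability $1/4$, independently for all choices of $v$ and of the component. So the component of $u$ avoids conflicts with $G_1$ with probability at most
\[p_d=e^{-\rho n/16}+(3/4)^{d\rho n^\delta/4}.\]
These events are independent for different components of $G_2,\ldots,G_l$. A component with root $u$ and $d$ leaves can be chosen in at most $2\binom nd$ ways. Hence
\[\sum_{G_2,\ldots,G_l}p(G_1,\ldots,G_l)\leq(1+\kappa)^n,\]
where
\begin{align*}
\kappa&=\sum_{1\leq d\leq\varepsilon n}2\binom ndp_d\\
&\leq2De^{-\rho n/16}+2\sum_{d\geq1}\Bigl(n(3/4)^{\rho n^\delta/4}\Bigr)^d.
\end{align*}
Since $D\leq e^{\rho n/32}$, we have $\kappa=o(1/n)$. The tuple in which $G_2,\ldots,G_l$ have no edges contributes $1$ to the sum. So for each rich $G_1$, the whole sum is $1+o(1)$, and the other tuples contribute $o(1)$.\\

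\noindent
{\bf Step 5: Conclusion}\\
We have dealt with all graphs outside Step 4, for both claims. There are at most $f(|U_1|)$ choices of $G_1$ in Step 4. If $U$ is not good, then either $m\geq1$, or $m=0$ and one of $G_2,\ldots,G_l$ has an edge. By (\ref{eq:master}), the number of such graphs is at most
\[\Bigl(o(1)+2\sum_{m\geq1}\lambda^m\Bigr)Z(U)=o(Z(U)).\]
This proves 1).

For 2), graphs with $|B|>\varepsilon n/8$ have $m=\Omega(n)$, so they number $e^{-\Omega(n^2)}Z(U)$. Suppose that $|B|\leq\varepsilon n/8$ and that fewer than $\varepsilon n/8$ vertices of $G_1$ are not light. Then every $Q\subseteq U_1$ of size at least $\varepsilon n/2$ contains at least $\varepsilon n/4$ light vertices. These lie in at least $\varepsilon n^\delta/4\geq n^{\delta/2}$ components, so $U_1$ is spread.

In the remaining case, at least $\varepsilon n/8$ vertices of $G_1$ are not light. By Proposition~\ref{prop:stars}(3) and (\ref{eq:f}), the number of such $G_1$ is at most
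\[n\,16^nn^{|U_1|-(1-\delta)\varepsilon n/8}\leq n^{-\Omega(n)}f(|U_1|).\]
Now (\ref{eq:master}) and Step 4 give 2).
\end{proof}

\begin{theorem}
\label{thm:structure}
Almost all $H$-free graphs are typical. The number of $H$-free graphs on $[n]$ is $(1+o(1))Z_n/(l-1)!$.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:typical} and~\ref{prop:unique}, there are $(1-o(1))Z_n/(l-1)!$ typical graphs, and only $o(Z_n)$ other graphs have a good partition. All these graphs are $H$-free by Proposition~\ref{prop:H}(3). So it suffices to show that, among the $H$-free graphs satisfying the conclusion of the theorem of~\cite{bbs}, only $o(Z_n)$ have no good partition.

Take such a graph $G$, with its deleted set and its $P_4$-free parts. Also delete every vertex with more than $\varepsilon n/2$ neighbours in its own part. These vertices are roots of different components, so there are at most $2/\varepsilon$ of them. Let $A$ be the set of all deleted vertices, so that $|A|\leq h':=h+2/\varepsilon$. Let $V=(V_1,\ldots,V_l)$ be the remaining parts.

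The \emph{data} of $G$ consist of $A$, $V$, the inside edges of $V$, and the edges meeting $A$. There are at most
\[(l+1)^n(2n)^n2^{h'n}\leq n^{2n}\]
possible data. We distinguish four cases, assuming in each that the earlier ones do not apply.\\

\noindent
{\bf Case 1: Some $V_i$ has fewer than $2n/(3l)$ vertices}\\
Add $A$ to the largest part and apply (\ref{eq:unbalanced}). This case contributes at most $n^{2n}e^{-\Omega(n^2)}Z_n=o(Z_n)$ graphs.\\

\noindent
{\bf Case 2: No part is spread}\\
Apply Proposition~\ref{prop:count}(2) to $G-A$. This case contributes at most $(l+1)^n2^{h'n}n^{-\Omega(n)}Z_n=o(Z_n)$ graphs.\\

\noindent
{\bf Case 3: Some $x\in A$ has at least $\varepsilon n/2$ neighbours in every part}\\
Fix the data, and say that $V_1$ is spread. Put $q=\lceil n^{\delta/2}\rceil$. There are $q$ disjoint edges $ab$ in $V_1$ with $a\in N(x)$. Add to each a further vertex $a'\in N(x)\cap V_1$, so as to get $q$ disjoint triples, numbered $1,\ldots,q$. Each triple forms a path $a',x,a,b$ with $x$.

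Let $p$ be a prime between $\varepsilon n/10$ and $\varepsilon n/4$. For each $j\geq2$, choose $p$ disjoint pairs in $N(x)\cap V_j$, numbered by the residues modulo $p$. For $1\leq s\leq q$ and a residue $t$, select triple number $s$ and, for every $j\geq2$, pair number $t+js$ of $V_j$. As $p>\max(q,l)$, two different selections have at most one member in common. They therefore involve disjoint sets of cross pairs.

If all cross pairs of some selection are edges, then $G$ contains $H$ by Proposition~\ref{prop:H}(1). Each selection has this property with probability $\Omega(1)$, independently of the others. So random cross edges avoid $H$ with probability $\exp(-\Omega(n^{1+\delta/2}))$. Multiplying by $n^{2n}Z_n$, we get $o(Z_n)$ graphs.\\

\noindent
{\bf Case 4: Every $x\in A$ has fewer than $\varepsilon n/2$ neighbours in some part}\\
Move each $x\in A$ to such a part. This gives a partition $U$ of $[n]$ into parts of size at least $2n/(3l)$, in which every vertex has at most $\varepsilon n/2+h'\leq\varepsilon n$ neighbours in its own part. By Proposition~\ref{prop:count}(1), the number of these graphs without a good partition is at most $\sum_Uo(Z(U))=o(Z_n)$.
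\end{proof}

\section{Truth in almost all $H$-free graphs}
\label{sec:truth}

We now turn the extension axioms into first-order formulas. In an arbitrary finite graph, let $U_1$ denote the set defined by $\pi$, and let $W$ be its complement. By Proposition~\ref{prop:unique}, this agrees with our earlier notation in typical graphs. For vertices $c,w$, put
\[S(c,w)=U_1\cap N(c)\cap N(w).\]
Axiom (c) says that every set of leaves of a medium star has this form.

\begin{definition}[Full and critical sets]
A \emph{code} is a quadruple $\bar c=(c,w,c',w')$ of vertices. On a set $X\subseteq U_1$, it codes the family
\[F_X[\bar c]=F_X\bigl(S(c,w)\cup S(c',w')\bigr).\]
The set $X$ is \emph{full} if every family of subsets of $X$ has a code. It is \emph{critical} if it is full and $X\cup\{x\}$ is not full for some $x\in U_1$.
\end{definition}

\begin{proposition}
\label{prop:translation}
\mbox{}
\begin{enumerate}
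\item There are first-order formulas in $c,w$ which say, in every finite graph, that $S(c,w)$ is full, respectively critical.
\item From a second-order sentence $\Theta$ in the language of pure equality one can compute a first-order formula $\Theta^*(c,w)$ with the following property. In every finite graph, if $X=S(c,w)$ is full and nonempty, then $\Theta^*(c,w)$ holds iff $\Theta$ is true in a set of size $|X|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X\subseteq U_1$ be defined by a formula with parameters. For $z\in W$, the statement $N(z)\cap X\in F_X[\bar c]$ is first-order in $z$ and $\bar c$. So is the statement $\{x_1,\ldots,x_k\}\in F_X[\bar c]$, in $x_1,\ldots,x_k$ and $\bar c$.

1) Call the sets $N(z)\cap X$ with $z\in W$ \emph{traces}. Consider two conditions:
\begin{itemize}
\item the empty set is a trace, and adding an element of $X$ to a trace gives a trace;
\item the empty family has a code, and adding a trace to a family with a code gives a family with a code.
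\end{itemize}
Both are first-order, and both hold if $X$ is full. Conversely, by induction on size, the first implies that all subsets of $X$ are traces, and the second then implies that $X$ is full. Apply this to $S(c,w)$ and to $S(c,w)\cup\{x\}$.

2) For a code $\bar c$ and $x,y\in X$, put $x\leq_{\bar c}y$ if every member of $F_X[\bar c]$ that contains $y$ also contains $x$. If $X$ is full, then every linear order on $X$ arises in this way, from the family of its initial segments.

Given a linear order, a $k$-tuple is determined by its set of entries and its order type, that is, the pattern of equalities and inequalities between its entries. So a $k$-ary relation on $X$ can be described by one family of subsets for each order type $\tau$: a tuple of type $\tau$ is in the relation iff its set of entries is in the family for $\tau$. Every choice of families describes a relation, and every relation is described by some choice.

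Let $\Theta^*$ say that, for some $\bar c$ such that $\leq_{\bar c}$ linearly orders $X$, the following translation of $\Theta$ holds. Individual quantifiers are restricted to $X$. Each quantifier over $k$-ary relations becomes a block of quantifiers over codes, one for each order type. Atomic formulas are evaluated as just described. Correctness follows by induction on $\Theta$.
\end{proof}

\begin{proposition}
\label{prop:window}
Let $G$ be a typical graph on $[n]$, with $n$ large.
\begin{enumerate}
\item Every $X\subseteq U_1$ with $|X|\leq\ln\ln n$ is full.
\item Every critical set $X$ satisfies
\[\ln\ln n-1<|X|\leq1.5\ln\ln n.\]
\item Some set $S(c,w)$ is critical.
\end{enumerate}
\end{proposition}

\begin{proof}
Part 1) follows from axioms (c) and (d), and it gives the lower bound in 2). There are only $n^4$ codes, so every full set satisfies $2^{2^{|X|}}\leq n^4$. Hence
\[|X|\leq2+\log_2\log_2n\leq1.5\ln\ln n.\]

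For 3), take a medium star and add its leaves one at a time to the empty set. The empty set is full. The set of all leaves is too large to be full. So some set in this chain is critical, and it has the form $S(c,w)$ by axiom (c).
\end{proof}

\begin{theorem}
\label{thm:main}
For every $l\geq2$, the $P^l_{2l+2}$-free graphs do not obey the first-order convergence law. More precisely, there is a first-order sentence $\psi$ such that
\[\liminf_{n\to\infty}\mu_n(\psi)=0\quad\mbox{and}\quad\limsup_{n\to\infty}\mu_n(\psi)=1.\]
\end{theorem}

\begin{proof}
By Fagin's theorem, every property of finite structures in NP is definable in existential second-order logic~\cite{fagin74}. So there is a second-order sentence $\Theta_0$ in the language of pure equality that holds in a finite set iff its size has an even number of binary digits. Let
\[\psi:=\exists c\,\exists w\,\bigl(S(c,w)\mbox{ is critical}\ \wedge\ \Theta_0^*(c,w)\bigr).\]

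Put $n_j=\lceil\exp(\exp(1.2\cdot2^j))\rceil$, and let $G$ be a typical graph on $[n_j]$ with $j$ large. By Proposition~\ref{prop:window}, some $S(c,w)$ is critical, and every critical set $X$ satisfies $2^j\leq|X|<2^{j+1}$. Thus $|X|$ has exactly $j+1$ binary digits. By Proposition~\ref{prop:translation}, $G\models\psi$ iff $j$ is odd.

By Theorem~\ref{thm:structure}, almost all $H$-free graphs are typical. So $\mu_{n_j}(\psi)$ tends to $1$ along odd $j$ and to $0$ along even $j$.
\end{proof}

\section{Complexity of almost sure truth}
\label{sec:complexity}

Almost sure truth is decidable for all graphs~\cite{fagin76}, for partial orders~\cite{compton} and for $K_{l+1}$-free graphs~\cite{kpr}. The same holds for almost sure frame validity in provability logic~\cite{verbrugge}. Forbidding $H$ changes this, because every finite structure is now realized on a full set in almost all graphs.

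\begin{theorem}
\label{thm:complexity}
From a first-order sentence $\theta$ with one binary relation symbol one can compute a first-order sentence $\theta^+$ about graphs such that the following are equivalent:
\begin{enumerate}
\item $\theta$ has a finite model;
\item $\lim_{n\to\infty}\mu_n(\theta^+)=1$;
\item $\theta^+$ holds in some finite graph.
\end{enumerate}
Consequently, the set of sentences true in almost all $H$-free graphs is not recursively enumerable. It is also undecidable whether $\mu_n(\varphi)$ converges for a given sentence $\varphi$.
\end{theorem}

\begin{proof}
Let $R$ be the relation symbol of $\theta$. Let $\theta^+$ say that, for some $c$ and $w$, the set $S(c,w)$ is full and nonempty and $(\exists R\,\theta)^*(c,w)$ holds.\\

\noindent
{\bf 1 $\Rightarrow$ 2}\\
Suppose that $\theta$ has a model of size $k$. In a large typical graph, take $k$ leaves of a medium star. They form a set $S(c,w)$ by axiom (c), and this set is full by Proposition~\ref{prop:window}. So $\theta^+$ holds, and Theorem~\ref{thm:structure} gives 2.\\

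\noindent
{\bf 2 $\Rightarrow$ 3}\\
This is immediate.\\

\noindent
{\bf 3 $\Rightarrow$ 1}\\
Proposition~\ref{prop:translation} holds in every finite graph, so a witness for $\theta^+$ yields a model of $\theta$.\\

\noindent
By Trakhtenbrot's theorem, the sentences $\theta$ without a finite model do not form a recursively enumerable set~\cite{trakhtenbrot}. These are exactly the $\theta$ for which $\neg\theta^+$ is almost surely true. With $\psi$ as in Theorem~\ref{thm:main}, they are also exactly the $\theta$ for which $\mu_n(\theta^+\wedge\psi)$ converges.
\end{proof}

\section{Conclusion and future work}
\label{sec:conclusion}

A single forbidden subgraph on six vertices is enough to refute the first-order convergence law, and there is a counterexample of each chromatic number at least three. For these graphs $H$, almost all $H$-free graphs have a simple description, but their almost sure theory cannot be axiomatized.

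The difference from the positive results of~\cite{kpr,koponen} lies in the degrees inside the parts. There these degrees are bounded, while here a typical star has about $\ln n$ leaves. Such a star is small enough for the random cross edges to name all its subsets. Two such stars are large enough to leave only a few common neighbours, and these code relations.

\subsection{Future work}

We have not characterized the graphs $H$ for which the convergence law holds. A natural first question is whether it always holds when the decomposition family of $H$ contains a star, so that the degrees inside the parts are essentially bounded. The graph $P^l_{2l+1}$, which lies between the known zero-one laws and our counterexample, is of this kind. Our method says nothing about bipartite $H$, such as the $4$-cycle. Finally, one may ask whether it is decidable, given $H$, that the $H$-free graphs obey the convergence law.

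\begin{thebibliography}{99}

\bibitem{glebskii} Y.~V. Glebskii, D.~I. Kogan, M.~I. Liogon'kii, and V.~A. Talanov, ``Range and degree of realizability of formulas in the restricted predicate calculus,'' \emph{Cybernetics}, vol.~5, pp.~142--154, 1969.

\bibitem{fagin76} R.~Fagin, ``Probabilities on finite models,'' \emph{Journal of Symbolic Logic}, vol.~41, pp.~50--58, 1976.

\bibitem{kaufmann} M.~Kaufmann and S.~Shelah, ``On random models of finite power and monadic logic,'' \emph{Discrete Mathematics}, vol.~54, pp.~285--293, 1985.

\bibitem{akhmejanova} M.~Akhmejanova and M.~Zhukovskii, ``EMSO(FO$^2$) 0-1 law fails for all dense random graphs,'' arXiv:2106.13968, 2021.

\bibitem{kleitman} D.~J. Kleitman and B.~L. Rothschild, ``Asymptotic enumeration of partial orders on a finite set,'' \emph{Transactions of the American Mathematical Society}, vol.~205, pp.~205--220, 1975.

\bibitem{compton} K.~J. Compton, ``The computational complexity of asymptotic problems I: Partial orders,'' \emph{Information and Computation}, vol.~78, pp.~108--123, 1988.

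\bibitem{verbrugge} R.~Verbrugge, ``Zero-one laws for provability logic: Axiomatizing validity in almost all models and almost all frames,'' in \emph{Proceedings of LICS}, 2021, arXiv:2102.05947.

\bibitem{kpr} P.~G. Kolaitis, H.~J. Pr\"omel, and B.~L. Rothschild, ``$K_{l+1}$-free graphs: Asymptotic structure and a 0-1 law,'' \emph{Transactions of the American Mathematical Society}, vol.~303, pp.~637--671, 1987.

\bibitem{promel} H.~J. Pr\"omel and A.~Steger, ``The asymptotic number of graphs not containing a fixed color-critical subgraph,'' \emph{Combinatorica}, vol.~12, pp.~463--473, 1992.

\bibitem{hundack} C.~Hundack, H.~J. Pr\"omel, and A.~Steger, ``Extremal graph problems for graphs with a color-critical vertex,'' \emph{Combinatorics, Probability and Computing}, vol.~2, pp.~465--477, 1993.

\bibitem{koponen} V.~Koponen, ``A limit law of almost $l$-partite graphs,'' \emph{Journal of Symbolic Logic}, vol.~78, pp.~911--936, 2013.

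\bibitem{muller} T.~M\"uller and M.~Noy, ``The first order convergence law fails for random perfect graphs,'' \emph{Random Structures \& Algorithms}, vol.~53, pp.~717--727, 2018.

\bibitem{bbs} J.~Balogh, B.~Bollob\'as, and M.~Simonovits, ``The typical structure of graphs without given excluded subgraphs,'' \emph{Random Structures \& Algorithms}, vol.~34, pp.~305--318, 2009.

\bibitem{xiao} C.~Xiao, G.~O.~H. Katona, J.~Xiao, and O.~Zamora, ``The Tur\'an number of the square of a path,'' \emph{Discrete Applied Mathematics}, vol.~307, 2022.

\bibitem{yuan} L.-T. Yuan, ``Extremal graphs of the $p$th power of paths,'' \emph{European Journal of Combinatorics}, 2022.

\bibitem{chs} K.~J. Compton, C.~W. Henson, and S.~Shelah, ``Nonconvergence, undecidability, and intractability in asymptotic problems,'' \emph{Annals of Pure and Applied Logic}, vol.~36, pp.~207--224, 1987.

\bibitem{shelah} S.~Shelah and J.~Spencer, ``Zero-one laws for sparse random graphs,'' \emph{Journal of the American Mathematical Society}, vol.~1, pp.~97--115, 1988.

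\bibitem{fagin74} R.~Fagin, ``Generalized first-order spectra and polynomial-time recognizable sets,'' in \emph{Complexity of Computation}, SIAM-AMS Proceedings, vol.~7, 1974, pp.~43--73.

\bibitem{trakhtenbrot} B.~A. Trakhtenbrot, ``The impossibility of an algorithm for the decision problem on finite classes,'' \emph{Doklady Akademii Nauk SSSR}, vol.~70, pp.~569--572, 1950.

\end{thebibliography}

\end{document}
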